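\documentclass[11pt]{elsarticle}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}
\title{On the V-shapes of the Minimax Error for the Checkmark Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_n(\alpha)$ be the error of best uniform approximation to $|x-\alpha|$ on $[-1,1]$ by polynomials of degree at most $n$. A short proof is given of the theorem of Dragnev, Legg and Orive that the graph of $E_n$ has exactly $n-1$ V-shapes. The number of alternation points to the left of $\alpha$ runs from $1$ to $n$, and it changes only at the tips of the V-shapes, where it rises by one. Their results on analyticity, monotonicity and phase transitions are then recovered. We also show that $E_n$ is concave outside its V-shapes, as they conjectured. Shekhtman's conjecture, which they first proved, is an immediate consequence.
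\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the uniform approximation by polynomials of the checkmark function
\[
f(x;\alpha)=|x-\alpha|,\qquad x\in[-1,1],\quad \alpha\in(-1,1).
\]
Write $\PP_n$ for the real polynomials of degree at most $n$ and $\|\cdot\|$ for the maximum norm on $[-1,1]$. Let $p_\alpha=p_n(\cdot\,;\alpha)$ be the element of $\PP_n$ nearest to $f$, and put
\[
r_\alpha(x):=p_\alpha(x)-|x-\alpha|\quad(x\in\R),\qquad E_n(\alpha):=\|r_\alpha\|>0 .
\]
The behavior of $E_n(\alpha)$ for large $n$ was determined by Bernstein \cite{B1,B2}. Here, as in the work of Dragnev, Legg and Townsend \cite{DLT} and of Dragnev, Legg and Orive \cite{DLO}, the degree is held fixed and the corner $\alpha$ moves.

We use two classical facts from approximation theory (see \cite[Ch.~3]{DL}). The first is Chebyshev's theorem: a function $f\in C[-1,1]$ has a unique best approximation in $\PP_n$, and $q\in\PP_n$ is that approximation if and only if $q-f$ takes the values $\pm\|q-f\|$ with alternating signs at some points $x_0<\dots<x_{n+1}$ of $[-1,1]$. We call such an $(n+2)$-tuple an \emph{alternant}. The second is that the best approximation depends continuously on $f$. Thus $p_\alpha$ and $E_n(\alpha)$ are continuous for $-1\le\alpha\le1$, with $p_{-1}(x)=x+1$. Uniqueness also gives the symmetry $r_{-\alpha}(x)=r_\alpha(-x)$. The elements of
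\[
\A_n(\alpha):=\{x\in[-1,1]:|r_\alpha(x)|=E_n(\alpha)\}
\]
are the \emph{alternation points}; Lemma \ref{lem:structure} will justify the name.

Following \cite{DLO}, a \emph{V-shape} is a maximal interval $[a,b]$ such that, for some $c\in(a,b)$, the function $E_n$ is linear and decreasing on $[a,c]$ and linear and increasing on $[c,b]$. The point $c$ is its \emph{tip}. It was found in \cite{DLT} that there are always $n+2$ or $n+3$ alternation points, that $\alpha$ is one of them, and that a linear change of variable produces a V-shape whenever there are $n+3$. The same paper conjectured that there are exactly $n-1$ V-shapes. (We quote \cite{DLT} from the account in \cite{DLO}.)

That conjecture was settled in \cite{DLO}, by the only earlier proof known to us. It follows an extremum $w(\alpha)$ of $r_\alpha$ lying outside $[-1,1]$. One shows that the alternation points and $w$ are monotone in $\alpha$, obtains analyticity from a Jacobian of order $2n+1$, and finds the limits of $w$. From this one deduces that the tips of $E_{n-1}$ and $E_n$ interlace, and concludes by induction on $n$.

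The proof below needs none of these steps. We follow a single integer, the number of alternation points to the left of $\alpha$. That one such point is gained at each V-shape appears in \cite[Section~4]{DLO} as an outcome of the analysis. Our observation is that this can be proved first, and that the theorem follows from it. No result of \cite{DLO} or \cite{DLT} is assumed.

The lowest degrees show the mechanism. For $n=1$ the alternation points are $-1,\alpha,1$, with $p_\alpha(x)=(1+\alpha^2)/2-\alpha x$ and $E_1(\alpha)=(1-\alpha^2)/2$, so there is no V-shape. For $n=2$ the error $r_0(x)=x^2+\frac18-|x|$ alternates at the five points $0,\pm\frac12,\pm1$, one more than is needed. Stretching its graph away from $x=-1$ pushes the last point out of the interval and leaves two points to the left of the corner. Stretching it away from $x=1$ leaves only one. This gives the V-shape $E_2(\alpha)=(1+|\alpha|)/8$, $|\alpha|\le\frac13$.

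Section 2 contains the whole proof that there are $n-1$ V-shapes (Theorem \ref{thm:main}). The later sections recover the other theorems of \cite{DLO}. Section 3 treats analyticity and monotonicity. In Section 4 we prove the concavity conjectured in \cite[Section~3]{DLO} and deduce Shekhtman's conjecture. Section 5 describes $w(\alpha)$ and the phase transitions.

\section{The number of V-shapes}

Unless stated otherwise, $n\ge2$ is fixed and $E=E_n$. A prime denotes differentiation in $x$, and a dot differentiation in $\alpha$. A \emph{critical point} is a zero of $r_\alpha'$ in $\R\setminus\{\alpha\}$. We begin with a proof of the facts from \cite[Lemma~3]{DLT} mentioned above.

\begin{lemma}\label{lem:structure}
Let $\alpha\in(-1,1)$ and $\nu=\deg p_\alpha\le n$.
\begin{itemize}
\item[\rm(a)] We have $\nu\ge2$. Counted with multiplicity, there are at most $\nu-1$ critical points on either side of $\alpha$, and at most $\nu$ in all.
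\item[\rm(b)] Every alternant has $x_m=\alpha$ for some $1\le m\le n$, and $r_\alpha(\alpha)=E(\alpha)$.
\item[\rm(c)] The set $\A_n(\alpha)$ has $n+2$ or $n+3$ points, and $r_\alpha$ alternates in sign on it. In the second case it consists of $\pm1$, $\alpha$, and $n$ critical points in $(-1,1)$, at least one on each side of $\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\nu\le1$, then $r_\alpha$ is concave and cannot alternate in sign at four points. So $\nu\ge2$. On each side of $\alpha$, $r_\alpha'=p_\alpha'\pm1$ has degree $\nu-1$. By Rolle's theorem on each side, $N$ critical points give at least $N-2$ zeros of $p_\alpha''$, so $N\le\nu$.

(b) If $\alpha$ is not among $x_1,\dots,x_n$, then all of these are critical, and by (a) $x_k<\alpha<x_{k+1}$ for some $1\le k<n$. Each of the $n-2$ intervals $(x_i,x_{i+1})$ with $1\le i<n$, $i\ne k$, contains a zero of $p_\alpha''$. Hence $p_\alpha''$ has no zero on $[x_k,x_{k+1}]$. This is impossible, since $r_\alpha$ has a local maximum at one end of that interval and a local minimum at the other. Finally, $r_\alpha'$ jumps by $-2$ at $\alpha$, so $\alpha$ is not a local minimum.

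(c) An alternation point other than $\pm1,\alpha$ is critical, so there are at most $n+3$. If there are $n+2$, they form an alternant. If there are $n+3$, they include every critical point, so $r_\alpha$ is strictly monotone between neighbors and the signs alternate. The last assertion follows from (a).
\end{proof}

Let $\T$ be the set of $\alpha\in(-1,1)$ with $n+3$ alternation points. For $\alpha\notin\T$ there is just one alternant $x_0(\alpha)<\dots<x_{n+1}(\alpha)$. We define $m=m(\alpha)$ by $x_m=\alpha$, so that $m$ counts the alternation points to the left of $\alpha$. Then
\[
r_\alpha(x_i)=\sigma_iE(\alpha),\qquad \sigma_i:=(-1)^{i-m}.
\]

The next lemma shows that away from $\T$ the integer $m$ cannot jump and $E$ cannot have a corner. Its second half is the usual envelope argument for differentiating a maximum; see \cite{Kol,Kroo} for general results on the differentiability of best approximations.

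\begin{lemma}\label{lem:off}
The set $(-1,1)\setminus\T$ is open. On it $m$ is locally constant, the $x_i$ are continuous, and $E$ and $p_\alpha$ are continuously differentiable in $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha\notin\T$, let $\beta\to\alpha$ along a sequence, and choose any alternant for each $\beta$. Every limit point of these tuples is an alternant for $\alpha$: neighbors cannot merge, because the errors there tend to the opposite values $\pm E(\alpha)$. So the tuples converge to $(x_i(\alpha))$. Consequently, every $\beta$ near $\alpha$ occupies position $m(\alpha)$ in each of its alternants. A point of $\T$, however, occupies different positions in the two alternants obtained by omitting $-1$ or $1$. Hence $\beta\notin\T$, $m(\beta)=m(\alpha)$, and $x_i(\beta)\to x_i(\alpha)$.

Put $\Delta p=p_\beta-p_\alpha$ and $\Delta E=E(\beta)-E(\alpha)$. For $i\ne m$, the function $\sigma_i(r_\beta-r_\alpha)-\Delta E$ is $\le0$ at $x_i(\alpha)$ and $\ge0$ at $x_i(\beta)$. It therefore vanishes at some $\xi_i$ in the closed interval between them. Set $\xi_m=\beta$, and recall that $E(\alpha)=p_\alpha(\alpha)$. For $\beta$ near $\alpha$ we get
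\[
\Delta p(\xi_i)-\sigma_i\Delta E=
\begin{cases}
(\beta-\alpha)\sgn(m-i),& i\ne m,\\
p_\alpha(\alpha)-p_\alpha(\beta),& i=m.
\end{cases}
\]
The linear map $(q,t)\mapsto\big(q(x_i)-\sigma_it\big)_{i=0}^{n+1}$ on $\PP_n\times\R$ is invertible, since a pair in its kernel gives $q$ at least $n+1$ zeros. As $\xi_i\to x_i(\alpha)$, we may divide by $\beta-\alpha$ and pass to the limit. Thus $\dot p_\alpha$ and $\dot E$ exist and form the unique solution of
\begin{equation}\label{eq:ode}
\dot p_\alpha(x_i)-\sigma_i\dot E=
\begin{cases}
\sgn(m-i),& i\ne m,\\
-p_\alpha'(\alpha),& i=m.
\end{cases}
\end{equation}
This system, and hence its solution, is continuous in $\alpha$.
\end{proof}

At a point of $\T$ we use the change of variable from \cite[p.~154]{DLT}, and record its effect on $m$.

\begin{lemma}\label{lem:tip}
Let $c\in\T$ have alternation points $-1=y_0<\dots<y_{n+2}=1$, with $c=y_{k+1}$. Define $a$ and $b$ by
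\[
1-a=\frac{2(1-c)}{1-y_1},\qquad 1+b=\frac{2(1+c)}{1+y_{n+1}} .
\]
Then $-1<a<c<b<1$, $\;[a,b]\cap\T=\{c\}$, and
\begin{alignat*}{3}
E(\alpha)&=\frac{1-\alpha}{1-c}\,E(c),&\qquad m(\alpha)&=k&&\qquad(a\le\alpha<c),\\
E(\alpha)&=\frac{1+\alpha}{1+c}\,E(c),&\qquad m(\alpha)&=k+1&&\qquad(c<\alpha\le b).
\end{alignat*}
\end{lemma}

\begin{proof}
The inequalities hold because $-1<y_1<c<y_{n+1}<1$ by Lemma \ref{lem:structure}(c). For $c<\alpha\le b$ put $\lambda=(1+\alpha)/(1+c)>1$. We claim that
\begin{equation}\label{eq:stretch}
r_\alpha(x)=\lambda\,r_c\Big(-1+\frac{1+x}{\lambda}\Big),\qquad x_i(\alpha)=-1+\lambda(1+y_i).
\end{equation}
The proposed $r_\alpha$ has the form $q(x)-|x-\alpha|$ with $q\in\PP_n$. On $[-1,1]$ its modulus is at most $\lambda E(c)$. Since $\lambda(1+y_{n+1})\le2<\lambda(1+y_{n+2})$, this bound is attained exactly at the proposed points $x_0,\dots,x_{n+1}$, and the signs there alternate. Chebyshev's theorem proves the claim, and $\alpha=x_{k+1}$.

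For $a\le\alpha<c$, stretch away from $x=1$ by the factor $(1-\alpha)/(1-c)$. Now $y_0$ is the point that is lost, so $\alpha=x_k$.
\end{proof}

We can now count.

\begin{theorem}\label{thm:main}
For every $n\ge1$, the graph of $E_n$ has exactly $n-1$ V-shapes. Their tips are the values of $\alpha$ with $n+3$ alternation points.
\end{theorem}

\begin{proof}
The case $n=1$ was seen in the Introduction, so let $n\ge2$. Each point of $\T$ is the tip of a V-shape by Lemma \ref{lem:tip}. There are no other tips, because $E$ is differentiable off $\T$. A V-shape and its tip determine each other, so it remains to count $\T$.

As $\alpha\to-1$ we have $p_\alpha\to x+1$ in $\PP_n$. So for $\alpha$ near $-1$, $r_\alpha'=p_\alpha'+1>0$ on $[-1,\alpha)$, and Lemma \ref{lem:structure} gives $\alpha\notin\T$ and $m(\alpha)=1$. By symmetry, $\alpha\notin\T$ and $m(\alpha)=n$ for $\alpha$ near $1$.

Thus $\T$ is compact by Lemma \ref{lem:off} and discrete by Lemma \ref{lem:tip}, hence finite. By the same lemmas, $m$ is constant between points of $\T$ and rises by exactly one at each of them. Since it runs from $1$ to $n$, there are $n-1$ such points.
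\end{proof}

\section{Analyticity and monotonicity of the alternation points}

Let $c_1<\dots<c_{n-1}$ be the tips, and let $[a_k,b_k]$ be the interval about $c_k$ given by Lemma \ref{lem:tip}. Each of these intervals contains only one tip. They are disjoint, since $\dot E>0$ on $(c_k,b_k]$ and $\dot E<0$ on $[a_{k+1},c_{k+1})$. Their complement $U$ in $(-1,1)$ therefore consists of the $n$ intervals
\[
J_m=(b_{m-1},a_m),\qquad 1\le m\le n,\qquad b_0:=-1,\quad a_n:=1,
\]
and $m(\alpha)=m$ on $J_m$. Theorem \ref{thm:concave} will show that the $[a_k,b_k]$ are the full V-shapes.

\begin{lemma}\label{lem:ends}
For $\alpha\in U$ we have $x_0=-1$, $x_{n+1}=1$, and
\[
\sigma_0\,r_\alpha'(-1)<0<\sigma_{n+1}\,r_\alpha'(1).
\]
\end{lemma}

\begin{proof}
Since $x_i$ maximizes $\sigma_ir_\alpha$ on $[-1,1]$, it suffices to show that neither $x_0$ nor $x_{n+1}$ is critical. By symmetry, suppose that $x_{n+1}$ is. Then the $x_i$ with $i\ne0,m$ are $n$ critical points. So they are simple, there are no others, and $x_0=-1$. It follows that $\sigma_{n+1}r_\alpha$ decreases to $-\infty$ on $[x_{n+1},\infty)$. It reaches $-E$ at a point $t$, and $t>1$ because $x_{n+1}$ is the last alternation point.

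Put $\lambda=(1+t)/2>1$ and $1+c=(1+\alpha)/\lambda$. The function $\lambda^{-1}r_\alpha(-1+\lambda(1+y))$ has the form $q(y)-|y-c|$ with $q\in\PP_n$, and attains its norm with alternating signs at $n+3$ points of $[-1,1]$. So it is $r_c$, and $c\in\T$. In the notation of Lemma \ref{lem:tip}, $\lambda(1+y_{n+1})=1+x_{n+1}\le2$. This says that $c<\alpha\le b$, contrary to $\alpha\in U$.
\end{proof}

\begin{theorem}\label{thm:analytic}
Off $\T$, the error $E$, the coefficients of $p_\alpha$ and the points $x_1,\dots,x_n$ are $C^1$ functions of $\alpha$. Off the points $a_k,b_k,c_k$ they are analytic, as are $x_0$ and $x_{n+1}$.
\end{theorem}

\begin{proof}
The $n-1$ points $x_i$ with $1\le i\le n$, $i\ne m$, are local extrema, hence zeros of $r_\alpha'$ of odd multiplicity. By Lemma \ref{lem:structure}(a) they are simple. As simple roots of $p_\alpha'\pm1$, they are locally analytic functions of the coefficients of $p_\alpha$. Lemma \ref{lem:off} now gives the first assertion.

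On $U$ the other three nodes are $-1,\alpha,1$. So \eqref{eq:ode} expresses $\dot p_\alpha$ locally as an analytic function of $(\alpha,p_\alpha)$. By Cauchy's theorem, the solutions of an analytic system of ordinary differential equations are analytic. Hence $p_\alpha$, $E=p_\alpha(\alpha)$ and the $x_i$ are analytic on $U$. On $(c_k,b_k)$ and $(a_k,c_k)$ use \eqref{eq:stretch} and its mirror image.
\end{proof}

Monotonicity is obtained in \cite[Section~2]{DLO} by counting sign changes in the difference of two normalized errors. We use an infinitesimal form of that idea, in the manner of V.~Markov's variation of Zolotarev polynomials (see \cite{Sh}). For $\alpha\in U$ put
\[
g=\frac{r_\alpha}{E},\qquad h=\frac{\partial g}{\partial\alpha},\qquad
Q=\frac{\partial}{\partial\alpha}\frac{p_\alpha}{E}\in\PP_n,\qquad
L(x)=1+(x-\alpha)\frac{\dot E}{E}.
\]
Direct differentiation for $x\ne\alpha$, together with \eqref{eq:ode}, gives
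\begin{equation}\label{eq:h}
h(x)=Q(x)+\sgn(x-\alpha)\frac{L(x)}{E},\qquad h(x_i)=0\quad(i\ne m).
\end{equation}

\begin{lemma}\label{lem:L}
For $\alpha\in U$ we have $L>0$ on $[-1,1]$, and
\begin{equation}\label{eq:ratio}
\frac{E+(1-\alpha)\dot E}{E-(1+\alpha)\dot E}=\frac{L(1)}{L(-1)}
=\frac{|g'(-1)|}{|g'(1)|}\prod_{i=1}^n\frac{1-x_i}{1+x_i}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $h+Lg'=Q+Lp_\alpha'/E$, which is a polynomial in $\PP_n$. It vanishes at $x_i$ for $1\le i\le n$, $i\ne m$, because $h$ and $g'$ do. At $x_m=\alpha$ its value is $(\dot p_\alpha(\alpha)-\dot E+p_\alpha'(\alpha))/E$, which is zero by \eqref{eq:ode}. So it equals $\kappa\prod_{i=1}^n(x-x_i)$ for a constant $\kappa$. Evaluate at $\pm1$, where $h=0$. Lemma \ref{lem:ends} and the relation $-\sigma_0=(-1)^n\sigma_{n+1}$ give
\[
L(\pm1)\,|g'(\pm1)|=\kappa\,\sigma_{n+1}\prod_{i=1}^n(1\mp x_i).
\]
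Thus $\sgn L(1)=\sgn L(-1)$. Since $L$ is affine and $L(\alpha)=1$, both values are positive, and division gives \eqref{eq:ratio}.
\end{proof}

\begin{lemma}\label{lem:signs}
For $\alpha\in U$ we have $\sigma_ih'(x_i)>0$ for all $i\ne m$. Moreover, $\sigma_0h'>0$ on $(-\infty,-1]$ and $\sigma_{n+1}h'>0$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $Q/L$ equals $1/E$ at $x_0,\dots,x_{m-1}$ and $-1/E$ at $x_{m+1},\dots,x_{n+1}$. Its derivative is $W/L^2$, where $W=Q'L-QL'$. So $W$ is negative somewhere in $(x_{m-1},x_{m+1})$, and it has a zero in each of the $n-1$ intervals $(x_i,x_{i+1})$ with $i\ne m-1,m$. In particular $W$ is not constant. Now $W'=Q''L$ has at most $n-2$ zeros in $[-1,1]$, counted with multiplicity. Hence the $n-1$ zeros of $W$ just found are simple, and it has no others in $[-1,1]$. Therefore $W<0$ on $[x_{m-1},x_{m+1}]$, and $\sgn W(x_i)=\sigma_i$ for all $i\ne m$. The first assertion follows, since \eqref{eq:h} gives $W(x_i)=h'(x_i)L(x_i)$.

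Let $z$ be the last zero of $W$ in $[-1,1]$. By Rolle's theorem, all zeros of $Q''$ lie to the left of $z$. Since $W(1)=\int_z^1Q''L\,dx$, the function $h''=Q''$ has sign $\sigma_{n+1}$ on $[1,\infty)$. As $h'(1)$ has that sign too, $h'$ keeps it there. The other half-line follows by symmetry.
\end{proof}

\begin{theorem}\label{thm:monotone}
On any interval free of tips, $\dot x_i>0$ for $1\le i\le n$. The outer points $x_0$ and $x_{n+1}$ are non-decreasing there, and strictly increasing while they lie in $(-1,1)$.
\end{theorem}

\begin{proof}
On $(c_k,b_k]$ and $[a_k,c_k)$ this is read off from \eqref{eq:stretch} and its mirror image. On $U$ we have $x_0=-1$, $x_m=\alpha$ and $x_{n+1}=1$. Every other $x_i$ is a simple zero of $g'$ and a maximum of $\sigma_ig$, so $\sigma_ig''(x_i)<0$. Differentiating $g'(x_i)=0$ and using Lemma \ref{lem:signs}, we get $\dot x_i=-h'(x_i)/g''(x_i)>0$.
\end{proof}

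\section{Concavity of $E_n(\alpha)$ and Shekhtman's Conjecture}

The factors on the right of \eqref{eq:ratio} are the quantities compared in \cite[Section~3]{DLO} to find the sign of $\dot E$ near $\alpha=0$. The left side of \eqref{eq:ratio} turns their monotonicity into the sign of $\ddot E$ on all of $U$.

\begin{theorem}\label{thm:concave}
We have $\ddot E<0$ on $U$. Consequently, the V-shapes are exactly the intervals $[a_k,b_k]$, the function $E$ is not analytic at their endpoints, and $E$ is concave on every interval free of tips.
\end{theorem}

\begin{proof}
The logarithmic derivative of \eqref{eq:ratio} with respect to $\alpha$ is
\[
\frac{\ddot E}{E}\left(\frac{1-\alpha}{L(1)}+\frac{1+\alpha}{L(-1)}\right)
=\frac{h'(-1)}{g'(-1)}-\frac{h'(1)}{g'(1)}-\sum_{i=1}^n\frac{2\dot x_i}{1-x_i^2}.
\]
The factor in parentheses is positive by Lemma \ref{lem:L}. Each contribution on the right is negative, by Lemmas \ref{lem:ends} and \ref{lem:signs} and Theorem \ref{thm:monotone}. So $\ddot E<0$ on $U$. The other assertions follow because $E$ is linear on each $[a_k,c_k]$ and $[c_k,b_k]$, and is $C^1$ off $\T$.
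\end{proof}

\begin{corollary}[Shekhtman's conjecture]
For odd $n$, the function $E_n$ has a strict local maximum at $\alpha=0$.
\end{corollary}

\begin{proof}
This is clear for $n=1$. For odd $n\ge3$, the set $\T$ is symmetric about $0$ and has an even number of points, so $0\notin\T$. Since $E$ is even, $\dot E(0)=0$. By Lemma \ref{lem:tip} this forces $0\in U$, and so $\ddot E(0)<0$.
\end{proof}

It is also conjectured in \cite{DLO} that this maximum is the absolute one. We do not settle that question.

\section{The external extremum and the phase transitions}

We end with the interlacing of the tips and the motion of $w(\alpha)$, reversing the order of \cite[Section~4]{DLO}: interlacing now follows from the count. Let $\gamma(\alpha)$ be the coefficient of $x^n$ in $p_\alpha$, and on $J_m$ write $\sigma=\sigma_{n+1}=(-1)^{n+1-m}$.

\begin{lemma}\label{lem:interlace}
Each $J_m$ with $2\le m\le n-1$ contains exactly one tip $d_m$ of $E_{n-1}$, and $E_{n-1}$ has no other tips. We have $\sigma\gamma<0$ on $(b_{m-1},d_m)$ and on $J_n$, and $\sigma\gamma>0$ on $(d_m,a_m)$ and on $J_1$.
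\end{lemma}

\begin{proof}
By Chebyshev's theorem, $\gamma(\alpha)=0$ exactly when the error of $p_{n-1}(\cdot\,;\alpha)$ has $n+2$ alternation points. By Theorem \ref{thm:main}, the zeros of $\gamma$ in $(-1,1)$ are therefore the $n-2$ tips of $E_{n-1}$.

At $\alpha=b_{m-1}$ with $m\ge2$, formula \eqref{eq:stretch} gives $n$ critical points, so they are simple and $\gamma\ne0$. The last of them is $x_{n+1}=1$, and $\sigma r_\alpha$ decreases beyond it. Hence $\sigma\gamma<0$. At $\alpha=a_m$ with $m\le n-1$, there are $n$ critical points in $[-1,x_n]$. So $\sigma r_\alpha$ increases on $[x_n,\infty)$, and $\sigma\gamma>0$. Thus $\gamma$ changes sign in each of $J_2,\dots,J_{n-1}$, which accounts for all its zeros.
\end{proof}

\begin{proposition}\label{prop:w}
For $\alpha\in U$ other than the $d_m$, there is exactly one critical point $w(\alpha)$ outside $[-1,1]$. It is a local extremum of $r_\alpha$, it is analytic in $\alpha$, and $\dot w>0$. Its one-sided limits are
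\[
w(b_k^+)=1,\qquad w(d_m^-)=+\infty,\qquad w(d_m^+)=-\infty,\qquad w(a_k^-)=-1 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ends}, $g'(1)$ has sign $\sigma$ and $g'(-1)$ has sign $(-1)^n\sigma$. Comparison with the leading term $n\gamma x^{n-1}/E$ of $g'$ gives a critical point $w>1$ if $\sigma\gamma<0$, and a critical point $w<-1$ if $\sigma\gamma>0$. There are already $n-1$ critical points in $(-1,1)$. So $w$ is unique and simple, hence an extremum and analytic in $\alpha$. The sign of $g''(w)$ is $-\sigma_{n+1}$ if $w>1$ and $-\sigma_0$ if $w<-1$. In both cases Lemma \ref{lem:signs} gives $\dot w=-h'(w)/g''(w)>0$.

The simple critical point $x=1$ at $\alpha=b_k$ persists for nearby $\alpha$ and stays away from $x_1,\dots,x_n$. So it is $w$ when $\alpha$ is slightly greater than $b_k$. The limit at $a_k$ follows by symmetry. Finally, a finite one-sided limit of $w$ at $d_m$ would be an $n$-th critical point of $r_{d_m}$. Lemma \ref{lem:structure}(a) excludes this, because $\gamma(d_m)=0$. Monotonicity then gives the stated infinite limits.
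\end{proof}

Together with \eqref{eq:stretch}, this yields the phase diagram found in \cite{DLO}. At $\alpha=a_k$ the extremum $w$ arrives at $-1$, and it moves into the interval as the first alternation point. At $c_k$ the endpoint $-1$ rejoins the alternation set, and immediately afterwards the endpoint $1$ drops out. At $b_k$ the last alternation point reaches $1$, and the extremum there leaves the interval as the new $w$. If $k<n-1$, it passes through infinity at $d_{k+1}$ and returns to $-1$ at $a_{k+1}$. Each of the $n-1$ V-shapes thus adds one alternation point to the left of the corner and removes one from its right.

\end{document}
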